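# Approximating positive semidefinite permanents within $e^{\gamma n-\Omega(n^{2/3})}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anari and Ebrahimnejad gave a convex relaxation that approximates the permanent of an $n\times n$ positive semidefinite matrix within a factor $e^{\gamma n}$, where $\gamma$ is Euler's constant. We show that its worst-case gap is $\exp(\gamma n-\Theta(n^{2/3}))$. This improves the best known polynomial-time approximation ratio by a factor $e^{\Omega(n^{2/3})}$. We also bound the improvement available to any algorithm: unless 3SAT has randomized $2^{O(N^\delta)}$-time algorithms for every $\delta>0$, there is $c>0$ such that the ratio $\exp(\gamma n-n^{1-c/\log\log n})$ is not achievable in polynomial time.

## 1. Introduction

Let $A\succeq0$ be an $n\times n$ Hermitian matrix. We assume its diagonal is positive, since otherwise $\operatorname{per}A=0$. Write $A=VV^\dagger$, where $V\in\mathbb C^{n\times d}$ has full column rank and rows $v_i^\dagger$, and set
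$$
\widehat P(A)=\max_{X\succ0}\exp\Big(\sum_{i=1}^n\log v_i^\dagger Xv_i+\log\det X-\operatorname{tr}X+d\Big). \tag{1}
$$
An algorithm has *ratio* $R(n)$ if, for all large $n$, it outputs $Z$ with $Z/R(n)\le\operatorname{per}A\le Z$.

### Previous results

Anari, Gurvits, Oveis Gharan and Saberi [AGOS] obtained the ratio $e^{(\gamma+1)n}$. Yuan and Parrilo [YP] improved it by a factor $e^{\Omega(\sqrt n)}$. Ebrahimnejad, Nagda and Oveis Gharan [ENO] reached $e^{(\gamma+0.9999)n}$ and proved that the ratio $e^{(\gamma-\varepsilon)n}$ is NP-hard for every fixed $\varepsilon>0$. The best previous algorithm I know of is that of Anari and Ebrahimnejad [AE], who proved
$$
e^{-\gamma n}\widehat P(A)\le\operatorname{per}A\le\widehat P(A).
$$
Thus the constant $\gamma$ is optimal unless P = NP, and the remaining question is the next term in the exponent.

### New results

Throughout, $c$ and $C$ denote positive absolute constants unless stated otherwise. We do not optimize them, and the constant in Theorem 1 is very small.

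**Theorem 1.** For every $n$ and every $A$ as above,
$$
e^{-\gamma n+cn^{2/3}}\,\widehat P(A)\le\operatorname{per}A\le\widehat P(A).
$$
Consequently there is a deterministic polynomial-time algorithm with ratio $\exp(\gamma n-\tfrac c2n^{2/3})$.

**Theorem 2.** For every $n$ there is such an $A$ with $\operatorname{per}A\le e^{-\gamma n+Cn^{2/3}}\widehat P(A)$.

The all-ones matrix has $\operatorname{per}A/\widehat P(A)=n!\,e^n/(n+1)^{n+1}\ge 1/(e(n+1))$. So the order $n^{2/3}$ cannot be improved even by rescaling $\widehat P$ by a function of $n$.

**Theorem 3.** The following hold even for real symmetric positive semidefinite matrices.

(a) Suppose NP is not contained in randomized quasipolynomial time, and let $0<\varepsilon<1$. Then no randomized polynomial-time algorithm has ratio $\exp\big(\gamma n-ne^{-(\log n)^{1-\varepsilon}}\big)$.

(b) Suppose that, for some $\delta>0$, 3SAT instances of size $N$ have no randomized $2^{O(N^\delta)}$-time algorithm. Then for some $c_\delta>0$, no randomized polynomial-time algorithm has ratio $\exp\big(\gamma n-n^{1-c_\delta/\log\log n}\big)$.

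Under the hypothesis of (b), the best possible saving in the exponent lies between the orders $n^{2/3}$ and $n^{1-c_\delta/\log\log n}$. We do not close this gap.

The method also applies to the problem of maximizing a product of linear forms. For nonzero $v_1,\dots,v_n$ let
$$
\mathrm{OPT}=\max_{\|x\|^2=n}\prod_i|v_i^\dagger x|^2,\qquad \mathrm{SDP}=\max_{X\succeq0,\ \operatorname{tr}X=n}\prod_iv_i^\dagger Xv_i .
$$
Yuan and Parrilo [YP] proved $\mathrm{SDP}/\mathrm{OPT}\le\exp(\gamma n-\Omega(\sqrt n))$.

**Corollary 4.** The worst-case value of $\mathrm{SDP}/\mathrm{OPT}$ is $\exp(\gamma n-\Theta(n^{2/3}))$.

### Method and credits

The lower bound in [AE] applies the Gibbs variational principle to one Gaussian. We sample in two stages and let the covariance of the second stage depend polynomially on the first. The gain is the correlation of a test tensor with a moment tensor of the input. The loss is bounded by a correlation of the same kind, so it can be absorbed (Section 3). We then construct a test tensor with correlation $\Omega(n^{2/3})$ (Section 4).

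The adaptive step is in the spirit of Subag's Hessian algorithm [Sub]. A different perturbation of Gaussian rounding appears in [ENO]. The random example in Theorem 2 parallels one of Frostig and Wang [FW] for the positive semidefinite Grothendieck problem. They prove a ratio $2/\pi+\Omega(n^{-1/2})$ and an integrality gap $2/\pi+\widetilde O(n^{-1/3})$ for that problem.

Theorem 3 uses the block subspaces and sign gadgets of [BRS, ENO]. Tensoring is a standard way to amplify gaps; see for example [BGGLT]. Here it is combined with a comparison to a two-prover game, which replaces smooth label cover.

We use three facts from [AE]:

- The maximum in (1) is attained.
- For rational $A$, $\log\widehat P(A)$ can be computed to any fixed additive error in deterministic polynomial time.
- Wick's formula holds: $\operatorname{per}(VV^\dagger)=\mathbb E\prod_i|v_i^\dagger g|^2$ for $g\sim\mathcal{CN}(0,I_d)$. This does not need full column rank.

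In polar coordinates, Wick's formula gives
$$
\operatorname{per}(VV^\dagger)\le d(d+1)\cdots(d+n-1)\max_{\|x\|=1}\prod_i|v_i^\dagger x|^2. \tag{2}
$$

We write $\langle x,y\rangle=x^\dagger y$. The norm $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for matrices, and $\|\cdot\|_F$ is the Frobenius norm. The letter $\zeta$ denotes a $\mathcal{CN}(0,1)$ variable, so $\mathbb E\log|\zeta|^2=-\gamma$.

## 2. Reduction to two propositions

Let $f(z)=\log|z|^2+1-|z|^2+\gamma$. Then $f\le\gamma$ and $\mathbb Ef(\zeta)=0$. For unit vectors $u_1,\dots,u_n\in\mathbb C^d$ define
$$
G=\log\mathbb E\exp\sum_{i=1}^nf(u_i^\dagger g),\qquad g\sim\mathcal{CN}(0,I_d).
$$

**Lemma 5.** Let $X$ attain (1), and put $u_i=X^{1/2}v_i/\|X^{1/2}v_i\|$. Then $\operatorname{per}A=e^{-\gamma n+G}\widehat P(A)$.

*Proof.* The first-order condition is $\sum_iv_iv_i^\dagger/(v_i^\dagger Xv_i)+X^{-1}=I$. Equivalently, $X=I+\sum_iu_iu_i^\dagger$. Hence $\operatorname{tr}X=n+d$ and $\widehat P(A)=e^{-n}\det X\prod_iv_i^\dagger Xv_i$. Changing variables by $X^{1/2}$ in the Wick integral gives
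$$
\operatorname{per}A=\det X\prod_iv_i^\dagger Xv_i\cdot\mathbb E\prod_i|u_i^\dagger g|^2e^{-|u_i^\dagger g|^2}.\qquad\square
$$

From now until the end of Section 4, fix arbitrary unit vectors $u_1,\dots,u_n$, and put
$$
r=n^{1/3}.
$$

A *tensor* is a complex array whose indices, called *legs*, range over $[d]$. For a nonempty proper subset $I$ of the legs of $Q$, the *flattening* $Q_I$ is the matrix with rows indexed by the legs in $I$ and columns indexed by the other legs. Call $Q$ **admissible** if
$$
\|Q_I\|\le1\ \text{ for every such } I,\qquad\text{and}\qquad\|Q\|_F^2\le r.
$$
Admissibility is preserved by conjugation, by permuting legs, and by multiplication by scalars of modulus one. To *contract* two legs is to identify their indices and sum.

**Lemma 6.** Contract one or more legs of an admissible tensor $Q$ with legs of an admissible tensor $Q'$, leaving at least one free leg on each. The result is admissible.

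*Proof.* Let $K$ denote the contracted legs. The Frobenius norm of the result is at most $\|Q\|_F\|Q'_K\|\le\sqrt r$.

Consider a flattening of the result. Both tensors have free legs, and there are both row legs and column legs. So one tensor has a row leg and the other has a column leg. Say $Q$ has the nonempty set $I$ of row legs, and $Q'$ has a column leg. Let $I'$ be the possibly empty set of row legs of $Q'$. Up to reordering indices, the flattening is
$$
(Q_I\otimes\mathrm{Id})(\mathrm{Id}\otimes Q'_{K\cup I'}).
$$
Both factors have norm at most $1$. $\square$

For $w\in\mathbb C^d$ write $w^{[k]}=w^{\otimes k}\otimes\bar w^{\otimes k}$. For a tensor $Q$ with $2k$ legs write $Q(u)=\langle u^{[k]},Q\rangle$. In particular, $w^{[k]}(u)=|\langle u,w\rangle|^{2k}$. Define
$$
\Lambda_k=\max\Big\{\Big|\sum_iQ(u_i)\Big|:\ Q\text{ admissible with }2k\text{ legs}\Big\}.
$$
Let $W=\sum_{i,j}|\langle u_i,u_j\rangle|^4$. The tensor $W^{-1/2}\sum_ju_j^{[2]}$ has Frobenius norm $1$, so it is admissible. Therefore
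$$
\Lambda_2\ge\sqrt W\ge\sqrt n\ge r. \tag{3}
$$

**Proposition 7.** For each $k\ge2$ there is $c_k>0$, depending only on $k$, such that $G\ge c_k\Lambda_k$.

**Proposition 8.** $\max_{2\le k\le64}\Lambda_k\ge cr^2$.

Together these give
$$
G\ge cn^{2/3}\quad\text{for all unit vectors }u_1,\dots,u_n. \tag{4}
$$
Since also $G\le\gamma n$, Lemma 5 gives the inequalities of Theorem 1. The algorithm computes $\log\widehat P(A)$ from above with error at most $c/2$ and exponentiates.

## 3. Proof of Proposition 7

Let $Q$ be admissible with $2k$ legs, and put $p=2k-2$. Constants $C_k$ depend only on $k$.

### A random matrix

Call one of the first $k$ legs the *row leg* and one of the last $k$ legs the *column leg*. Number the other legs $1,\dots,p$, with $1,\dots,k-1$ taken from the first $k$.

Let $g_1,\dots,g_p$ be independent $\mathcal{CN}(0,I_d)$ vectors. Contract leg $a$ with $\bar g_a$ if $a<k$, and with $g_a$ if $a\ge k$. The result is a random $d\times d$ matrix $M$ with
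$$
\mathbb EMM^\dagger=Q_{\{\mathrm{row}\}}Q_{\{\mathrm{row}\}}^\dagger\preceq I,\qquad\mathbb E\|M\|_F^2\le r.
$$

For a unit vector $u$, let $\tau$ be $Q$ with its row leg contracted with $\bar u$. We define two families of error terms.

- For $a\in\{\mathrm{col},1,\dots,p\}$, contract leg $a$ of $\tau$ with $\bar u$ or $u$, whichever is used on that leg in $Q(u)$. Let $\beta_a(u)$ be the squared Frobenius norm of the result.
- For $\emptyset\ne S\subseteq[p]$, let $\kappa_S(u)=\operatorname{tr}\big[(\tau_S\tau_S^\dagger)^2\big]$.

We claim that
$$
\sum_i\beta_a(u_i)\le\Lambda_2,\qquad\sum_i\kappa_S(u_i)\le\Lambda_2. \tag{5}
$$
It suffices to write each function as $R(u)$ for an admissible $R$ with four legs.

For $\beta_a$, contract $Q$ with $\bar Q$ along all legs except the row leg and leg $a$. For $\kappa_S$, first contract $Q$ with $\bar Q$ along the column leg and $[p]\setminus S$. Then contract two copies of this tensor along all their $S$-legs, as in the trace of a matrix product. In both cases Lemma 6 applies at every step, and reordering the four remaining legs gives $R$. This proves (5).

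The identities $\mathbb Egg^\dagger=I$ and $\mathbb E(gg^\dagger)^{\otimes2}=I+\mathrm{Swap}$, applied to each $g_a$, give
$$
\mathbb E|u^\dagger Mu|^2=\beta_{\rm col}(u),\qquad
\operatorname{Var}\|u^\dagger M\|^2=\sum_{\emptyset\ne S\subseteq[p]}\kappa_S(u), \tag{6}
$$
and
$$
\mathbb E\|MM^\dagger\|_F^2=\sum_{S\subseteq[p]}\operatorname{tr}\big[(Q_{S\cup\{\rm row\}}Q_{S\cup\{\rm row\}}^\dagger)^2\big]\le2^pr. \tag{7}
$$

### The trial distribution

For $0<t\le1/3$ put
$$
D=t(M+M^\dagger)+2t^2(MM^\dagger-\mathbb EMM^\dagger),\qquad\delta_i=u_i^\dagger Du_i.
$$
Then
$$
I+D=\tfrac12(I+2tM)(I+2tM)^\dagger+\tfrac12I-2t^2\,\mathbb EMM^\dagger\succeq\tfrac14I.
$$
By (5)–(7),
$$
\mathbb E\|D\|_F^2\le C_kt^2r,\qquad\sum_i\mathbb E\delta_i^2\le C_kt^2\Lambda_2. \tag{8}
$$

Let $y=(2p)^{-1/2}\sum_ag_a$, so that $y\sim\mathcal{CN}(0,I/2)$. A standard Gaussian is obtained by sampling $g_1,\dots,g_p$ and then sampling from $\mathcal{CN}(y,I/2)$.

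In the definition of $G$, apply Jensen's inequality to the first stage. In the second stage apply the Gibbs inequality
$$
\log\mathbb E_\nu e^H\ge\mathbb E_\mu H-\mathrm{KL}(\mu\|\nu)
$$
with $\nu=\mathcal{CN}(y,I/2)$ and $\mu=\mathcal{CN}(y,(I+D)/2)$. Since $I+D\succeq I/4$, the relative entropy is $\operatorname{tr}D-\log\det(I+D)\le8\|D\|_F^2$. With $F(z,v)=\mathbb Ef(z+\sqrt v\,\zeta)$, we obtain
$$
G\ge\sum_i\mathbb EF\Big(u_i^\dagger y,\frac{1+\delta_i}2\Big)-8\,\mathbb E\|D\|_F^2. \tag{9}
$$

Averaging over the phase of $\zeta$ gives $\mathbb E\log|z+\sqrt v\zeta|^2=\mathbb E\log\max(|z|^2,v|\zeta|^2)$. Hence
$$
\partial_vF=v^{-1}e^{-|z|^2/v}-1,\qquad|\partial_v^2F|\le v^{-2}.
$$
Put $\psi(z)=2e^{-2|z|^2}-1$. For $\delta\ge-3/4$, Taylor's theorem gives
$$
F\Big(z,\frac{1+\delta}2\Big)\ge F(z,\tfrac12)+\frac\delta2\psi(z)-8\delta^2. \tag{10}
$$
For every unit $u$ we have $\mathbb EF(u^\dagger y,\frac12)=\mathbb Ef(\zeta)=0$ and $\mathbb E\psi(u^\dagger y)=0$. Also $|\psi|\le1$.

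### The term linear in $\delta$

Fix a unit vector $u$ and write $g_a=\zeta_au+g_a^\perp$ with $g_a^\perp\perp u$. Then $\psi=\psi(u^\dagger y)$ depends only on $\zeta_1,\dots,\zeta_p$. Averaging over the $g_a^\perp$ gives
$$
\mathbb E[\psi\cdot u^\dagger Mu]=b_kQ(u),\qquad b_k=\mathbb E[\psi\cdot\bar\zeta_1\cdots\bar\zeta_{k-1}\zeta_k\cdots\zeta_p].
$$
The function $\psi+1=2\exp(-|\sum_a\zeta_a|^2/p)$ is the density of $\mathcal{CN}(0,I-\mathbf 1\mathbf 1^T/(2p))$ relative to $\mathcal{CN}(0,I_p)$. The monomial has mean zero under the latter law. Wick's formula therefore gives
$$
b_k=(k-1)!\,(-2p)^{-(k-1)}\ne0.
$$

Next expand $u^\dagger M=\sum_{S\subseteq[p]}\zeta^Sh_S$. Here $\zeta^S$ is the product over $a\in S$ of $\bar\zeta_a$ or $\zeta_a$, as appropriate. The row vector $h_S$ depends only on the $g_a^\perp$ with $a\notin S$, and is linear or conjugate-linear in each. The $h_S$ are thus orthogonal in $L^2$, and
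$$
\mathbb E\big[\|u^\dagger M\|^2\,\big|\,\zeta_1,\dots,\zeta_p\big]=\sum_S|\zeta^S|^2\,\mathbb E\|h_S\|^2,\qquad\sum_{S\ni a}\mathbb E\|h_S\|^2=\beta_a(u).
$$
Multiply the first identity by $\psi$ and take expectations. The term $S=\emptyset$ vanishes because $\mathbb E\psi=0$. Since $|\psi|\le1$, we get $\big|\mathbb E[\psi\|u^\dagger M\|^2]\big|\le\sum_{a=1}^p\beta_a(u)$. Consequently
$$
\tfrac12\mathbb E[\psi\cdot u^\dagger Du]\ge tb_k\operatorname{Re}Q(u)-t^2\sum_{a=1}^p\beta_a(u). \tag{11}
$$

### Conclusion

Choose $Q$ so that $b_k\sum_iQ(u_i)=|b_k|\Lambda_k$. Combining (5) and (8)–(11), and using $r\le\Lambda_2$, we get
$$
G\ge|b_k|\,t\,\Lambda_k-C_kt^2\Lambda_2\qquad(0<t\le1/3).
$$
For $k=2$, a small constant $t$ gives $G\ge c\Lambda_2$. For general $k$, taking $t=1/3$ then gives $\Lambda_k\le C_kG$. $\square$

## 4. Proof of Proposition 8

By (3), we may assume that $n$ exceeds any given constant and that $W\le r^4/64$.

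### Preparation

Let $S=\sum_iu_iu_i^\dagger$. By Cauchy–Schwarz, $\operatorname{tr}S^2\le n\sqrt W\le r^5/8$. Let $P_0$ be the spectral projection of $S$ for the eigenvalues at most $r^2$, and put $w_i=P_0u_i$. Then
$$
\sum_iw_iw_i^\dagger\preceq r^2I,\qquad\sum_i(1-\|w_i\|^2)\le r^{-2}\operatorname{tr}S^2\le n/8.
$$
Define $m_s(j)=\sum_{i=1}^n|\langle w_i,w_j\rangle|^s$. We have $m_2(j)\le r^2$. Also $\sum_jm_4(j)=\|\sum_jw_j^{[2]}\|_F^2\le W$, since projecting the legs of a tensor does not increase its norm. By Markov's inequality, the set
$$
J_0=\{j:\ \|w_j\|^2\ge\tfrac12,\ m_4(j)\le r\}
$$
has at least $n/2$ elements.

For $J\subseteq J_0$, a *word matrix of length $s\ge1$* has one column for each $j\in J$. That column is a tensor product of $s$ factors, each $w_j$ or $\bar w_j$, in a pattern that does not depend on $j$. The Gram matrix $\Gamma$ of the columns satisfies
$$
\Gamma\preceq r^2I,\qquad\Gamma\preceq\operatorname{diag}(m_{s'}(j))\quad\text{for }1\le s'\le s. \tag{12}
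$$
The first bound holds for $s=1$. It passes to larger $s$ by the Schur product theorem, because $\|w_j\|\le1$. The second bound is diagonal dominance.

### Case 1: the sums $m_s(j)$ decay slowly

Suppose that for some $k\in\{4,8,16\}$ the set $J=\{j\in J_0:m_k(j)\le m_{2k}(j)^2\}$ has at least $n/12$ elements. Put
$$
Q=\frac1r\sum_{j\in J}\frac{w_j^{[k]}}{m_{2k}(j)},\qquad\Delta=\operatorname{diag}(1/m_{2k}(j)).
$$
By (12), $\|Y\Delta\|\le1$ for every word matrix $Y$ of length at least $k$.

Up to transposition, each flattening of $Q$ is $r^{-1}X\Delta Y^T$ for such a $Y$ and a word matrix $X$. Since $\|X\|\le r$, its norm is at most $1$. Taking $Y$ of length $2k$ gives $\|Q\|_F^2=r^{-2}\|Y\Delta\mathbf 1\|^2\le r$. So $Q$ is admissible. Since $\langle u_i,w_j\rangle=\langle w_i,w_j\rangle$,
$$
\sum_iQ(u_i)=|J|/r\ge r^2/12.
$$

### Case 2: the sums $m_s(j)$ decay quickly

Otherwise there is $J\subseteq J_0$ with $|J|\ge n/4$ on which $m_{2k}<\sqrt{m_k}$ for $k=4,8,16$. On $J$ we then have $m_{32}\le r^{1/8}$, and also $m_3\le\sqrt{m_2m_4}\le r^{3/2}$. By (12), a word matrix $X$ of length $s$ satisfies
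$$
\|X\|\le r\quad(s\ge1),\qquad\|X\|\le r^{3/4}\quad(s\ge3),\qquad\|X\|\le r^{1/16}\quad(s\ge32). \tag{13}
$$
These bounds remain true if each $w_j$ is replaced by $z_j=Pw_j$, where $P\preceq P_0$ is an orthogonal projection. From now on word matrices are formed from the $z_j$. Fix $k=64$ and put
$$
T=\sum_{j\in J}z_j^{[k]},\qquad N=\|T\|_F^2=\sum_{j,l\in J}|\langle z_j,z_l\rangle|^{2k}.
$$
It suffices to control flattenings with $|I|\le k$. For $3\le|I|\le k$, (13) already gives $\|T_I\|\le r^{3/4+1/16}\le r$. We treat $|I|=1$ by choosing $P$, and $|I|=2$ by subtracting corrections.

**Step 1: one leg.** Suppose $\operatorname{rank}(P_0-P)\le r/16$. Then
$$
\sum_{j\in J}\|z_j\|^2\ge|J|/2-r^3/16\ge|J|/4.
$$
By convexity,
$$
N\ge\sum_{j\in J}\|z_j\|^{4k}\ge c_0n,\qquad c_0=4^{-2k-1}. \tag{14}
$$

All one-leg flattenings of $T$ have the same norm $\sigma$. Let $K=8/\sqrt{c_0}$ and start with $P=P_0$. While $\sigma>KN/r^2$, remove from the range of $P$ a top left singular vector of the flattening at the first leg.

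Each removal decreases $N$ by at least $\sigma^2$, so it increases $1/N$ by at least $K^2/r^4$. After $\lfloor r/16\rfloor\ge r/32$ removals we would have $1/N\ge2/(c_0n)$, contradicting (14). So the process stops earlier. Fix the final $P$. Then (14) holds, and
$$
\|T_I\|\le KN/r^2\quad\text{for }|I|=1. \tag{15}
$$

**Step 2: two legs.** Fix a pair $e$ of legs. Let $y_j\in\mathbb C^d\otimes\mathbb C^d$ be the product of the two factors of $z_j^{[k]}$ on $e$. Put $S_e=\sum_{j\in J}y_jy_j^\dagger$, and let $\Pi$ be its spectral projection for the eigenvalues above $r^{15/8}$. Let $E^e$ be obtained from $T$ by applying $\Pi$ to the legs in $e$. Then
$$
\|E^e\|_F\le\sqrt N,\qquad\|(T-E^e)_e\|\le r^{15/16}\,r^{1/16}=r. \tag{16}
$$
By Cauchy–Schwarz and (13),
$$
\sum_{l\in J}|\langle z_l,z_j\rangle|^4\le\Big(\sum_{l\in J}|\langle z_l,z_j\rangle|^2\Big)^{1/2}\Big(\sum_{l\in J}|\langle z_l,z_j\rangle|^6\Big)^{1/2}\le r^{7/4}.
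$$
The left side equals $y_j^\dagger S_ey_j$, which is at least $r^{15/8}\|\Pi y_j\|^2$. Hence
$$
\|\Pi y_j\|\le r^{-1/16}. \tag{17}
$$

We claim that the correction is small in every other flattening:
$$
\|E^e_I\|\le r\quad\text{whenever }I\ne e\text{ and }1\le|I|\le k. \tag{18}
$$
Let $B_j$ be $\Pi y_j$ viewed as a matrix with row legs $e\cap I$ and column legs $e\setminus I$. It may be a single row or column. Let $Y$ be the word matrix on the legs outside $I\cup e$. Its length is at least $k-2$, so $\|Y\|\le r^{1/16}$.

Suppose first that $I\not\subseteq e$, and let $X$ be the word matrix on $I\setminus e$. Then
$$
E^e_I=(X\otimes\mathrm{Id})\Big(\bigoplus_jB_j\Big)(Y^T\otimes\mathrm{Id}).
$$
By (13) and (17), its norm is at most $r\cdot r^{-1/16}\cdot r^{1/16}=r$.

Otherwise $I$ is a single leg of $e$. Then $E^e_I$ is the block row $(B_j)_{j\in J}$ multiplied by $Y^T\otimes\mathrm{Id}$, so
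$$
\|E^e_I\|^2\le r^{1/8}\Big\|\sum_jB_jB_j^\dagger\Big\|.
$$
Let $x_j$ be the factor of $z_j^{[k]}$ on the leg $I$, and let $\operatorname{tr}_2$ be the partial trace over the other leg of $e$. Then
$$
\sum_jB_jB_j^\dagger=\operatorname{tr}_2(\Pi S_e\Pi)\preceq r^{-15/8}\operatorname{tr}_2(S_e^2)
=r^{-15/8}\sum_{j,l}\langle x_j,x_l\rangle|\langle z_j,z_l\rangle|^2\,x_jx_l^\dagger.
$$
The last sum is $X\Gamma X^\dagger$, where $X$ is a word matrix of length $1$ and $\Gamma$ is the Gram matrix of one of length $3$. By (13) its norm is at most $r^{7/2}$. Thus $\|E_I^e\|^2\le r^{7/4}$, which proves (18).

**Step 3: the test tensor.** Let $q=\binom{2k}2$, and put $T'=T-\sum_eE^e$, summing over all $q$ pairs of legs. By (14), $r\le N/(c_0r^2)$. Hence (15), (16), (18) and the bound for $|I|\ge3$ show that every flattening of $T'$ has norm at most $CN/r^2$. By (14) again,
$$
\|T'\|_F\le(q+1)\sqrt N\le C\sqrt r\,N/r^2.
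$$
So $Q=r^2T'/(CN)$ is admissible.

Let $u$ be a unit vector. Put $s_j=|\langle u,z_j\rangle|^2$ and $\epsilon=qr^{-1/16}$. By (17),
$$
\operatorname{Re}T'(u)\ge\sum_{j\in J}(s_j^k-\epsilon s_j^{k-1})\ge\frac12\sum_{j\in J}s_j^k-n(2\epsilon)^k.
$$
The second inequality follows by treating $s_j\ge2\epsilon$ and $s_j<2\epsilon$ separately. Since $k=64$, we have $n(2\epsilon)^k=O(1/r)$.

Sum over $u=u_1,\dots,u_n$, and use $\langle u_i,z_j\rangle=\langle z_i,z_j\rangle$ for $i\in J$. By (14), for large $n$,
$$
\sum_i\operatorname{Re}T'(u_i)\ge N/2-O(r^2)\ge N/4.
$$
Therefore $\Lambda_{64}\ge r^2/(4C)$. This proves Proposition 8 and completes the proof of Theorem 1. $\square$

## 5. Sharpness

**Proof of Theorem 2.** By enlarging $C$, we may assume $n$ is large. Let $d=\lceil n^{1/3}\rceil$, and take independent $v_1,\dots,v_n\sim\mathcal{CN}(0,I_d)$. Almost surely $V$ has full column rank. Choosing $X=\frac{n+d}dI$ in (1) gives
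$$
\log\widehat P(A)\ge\sum_i\log\frac{\|v_i\|^2}d+\int_d^{n+d}\log s\,ds.
$$
Together with (2), this yields
$$
\log\frac{\operatorname{per}A}{\widehat P(A)}\le Z:=\max_{\|x\|=1}\sum_i\log|v_i^\dagger x|^2+\sum_i\log\frac d{\|v_i\|^2}. \tag{19}
$$
Since $\mathbb E\|v_i\|^{-2}=1/(d-1)$, Jensen's inequality bounds the mean of the last sum by $n/(d-1)$. We bound the maximum by chaining.

Let $h(z)=\log\max(|z|^2,1/n)$. This function dominates $\log|z|^2$ and is $2\sqrt n$-Lipschitz. Moreover,
$$
\mathbb Eh(\zeta)\le-\gamma+\int_0^{1/n}\log\frac1{ns}\,ds=-\gamma+\frac1n.
$$

Take unit vectors $x,x'$ at distance $\rho$. Put $w=v_1^\dagger x$, $w'=v_1^\dagger x'$ and $\Delta=h(w)-h(w')$. Then $\mathbb E\Delta=0$ and
$$
|\Delta|\le2|w-w'|\,(|w|^{-1}+|w'|^{-1}).
$$
Hölder's inequality with exponents $3$ and $3/2$ gives $\mathbb E|\Delta|\le C\rho$. Also $\mathbb Ee^{|\Delta|/4}\le\mathbb E(|\zeta|+|\zeta|^{-1})\le C$. Therefore
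$$
\mathbb E\big[\Delta^2e^{|\Delta|/16}\big]\le(\mathbb E|\Delta|)^{1/2}\big(\mathbb E|\Delta|^3e^{|\Delta|/8}\big)^{1/2}\le C\sqrt\rho .
$$
It follows that $\log\mathbb Ee^{\theta\Delta}\le C\theta^2\sqrt\rho$ for $0<\theta\le1/16$.

Let $\mathcal N_\ell$ be a $2^{1-\ell}$-net of the unit sphere, with $|\mathcal N_0|=1$ and $\log|\mathcal N_\ell|\le Cd\ell$. Link each point of $\mathcal N_\ell$ to a nearest point of $\mathcal N_{\ell-1}$. The expected maximum increment of $\sum_ih(v_i^\dagger x)$ along these links is at most
$$
Cd\ell/\theta+Cn\theta\,2^{-\ell/2}.
$$
For $\theta=\frac1{16}\min(1,2^{\ell/4}\sqrt{d/n})$, this is at most $C\ell\,(d+2^{-\ell/4}\sqrt{nd})$.

Sum over $1\le\ell\le\lceil2\log_2n\rceil$. The error from passing to the last net is at most $4n^{-3/2}\sum_i\|v_i\|$, whose mean is $O(1)$. We obtain
$$
\mathbb EZ\le-\gamma n+C\big(\sqrt{nd}+d\log^2n+n/d\big)\le-\gamma n+C'n^{2/3}.
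$$
Some outcome satisfies this bound. $\square$

**Proof of Corollary 4.** In the example above, the choice $X=(n/d)I$ gives $\mathrm{OPT}/\mathrm{SDP}\le e^Z$. This proves one direction.

For the other, let $X$ attain SDP and define $u_i$ as in Lemma 5. The optimality conditions say that $\sum_iv_iv_i^\dagger/(v_i^\dagger Xv_i)$ acts as a scalar on the range of $X$. Multiplying by $X$ and taking traces shows that this scalar is $1$. Hence $\sum_iu_iu_i^\dagger=X$.

Choose $g$ with $\sum_if(u_i^\dagger g)\ge G$, and let $x=X^{1/2}g$. Then $\|x\|^2=\sum_i|u_i^\dagger g|^2$, and
$$
\mathrm{OPT}\ge\Big(\frac n{\|x\|^2}\Big)^n\prod_i|v_i^\dagger x|^2\ge e^{n-\|x\|^2}\prod_i|v_i^\dagger x|^2\ge e^{-\gamma n+G}\,\mathrm{SDP}.
$$
Now apply (4). $\square$

## 6. Proof of Theorem 3

We use two standard theorems.

- **The PCP theorem** [ALMSS]. There is $\varepsilon_0>0$ for which the following problem is NP-hard. Given $m$ clauses, each on three distinct variables, distinguish satisfiable formulas (YES) from formulas in which every assignment violates at least $\varepsilon_0m$ clauses (NO).
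- **Parallel repetition** [Raz]. Suppose a two-prover one-round game has value at most $1-\varepsilon$ and answer sets of size at most $7$. Then its $t$-fold repetition has value at most $e^{-\kappa't}$, where $\kappa'>0$ depends only on $\varepsilon$.

**Proposition 9.** There are an absolute constant $\kappa>0$ and a randomized reduction with the following properties. Given such a formula with $m$ large, and an integer $t\ge1$, the reduction runs in time $m^{O(t)}$. It outputs a rational symmetric matrix $A\succeq0$ of order $n=(7m)^{4t}$. In the YES case, $\operatorname{per}A\ge n!$. In the NO case, with probability at least $0.99$,
$$
\operatorname{per}A\le n!\,\exp(-\gamma n+Ce^{-\kappa t}n).
$$

*Proof.* **The subspace.** Index the coordinates of $\mathbb C^{7m}$ by pairs $(\omega,a)$, where $\omega$ is a clause and $a$ is one of its seven satisfying assignments. Write $x_\omega\in\mathbb C^7$ for the block of $x$ at $\omega$.

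For a variable $\nu\in\omega$, let $\pi_{\omega\nu}:\mathbb C^7\to\mathbb C^2$ add up coordinates according to the value $a_\nu$. Let $\deg\nu$ be the number of clauses containing $\nu$. Define $L\succeq0$ by
$$
x^\dagger Lx=\sum_\nu\sum_{\omega\ni\nu}\Big\|\pi_{\omega\nu}x_\omega-\frac1{\deg\nu}\sum_{\omega'\ni\nu}\pi_{\omega'\nu}x_{\omega'}\Big\|^2.
$$
Expanding gives $L=L_1-L_2$, where $L_1,L_2\succeq0$ have entries
$$
(L_1)_{(\omega,a),(\omega',b)}=\mathbf 1[\omega=\omega']\sum_{\nu\in\omega}\mathbf 1[a_\nu=b_\nu],\qquad
(L_2)_{(\omega,a),(\omega',b)}=\sum_{\nu\in\omega\cap\omega'}\frac{\mathbf 1[a_\nu=b_\nu]}{\deg\nu}.
$$
Since $\|\pi_{\omega\nu}\|^2\le4$, we have $L\preceq L_1\preceq12I$.

Let $P$ be the orthogonal projection onto $\ker L$. It is rational and computable in polynomial time. It is nonzero because the three maps $\pi_{\omega\nu}$ of a clause have a common kernel vector. With $H=I-L/12$ we have $0\preceq P\preceq H$. Entrywise,
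$$
|H_{(\omega,a),(\omega',b)}|\le B_{(\omega,a),(\omega',b)}:=\tfrac34\mathbf 1[\omega=\omega']+\tfrac1{12}(L_2)_{(\omega,a),(\omega',b)}.
$$

**Comparison with a game.** A verifier sends a uniformly random clause $\omega$ to the first player. It then proceeds in one of two ways.

- With probability $3/4$, it sends $(\omega,*)$ to the second player and accepts any answers.
- Otherwise it picks a uniform $\nu\in\omega$ and a uniform $\omega'\ni\nu$. It sends $(\omega',\nu)$ to the second player and accepts if the answers agree on $\nu$.

Each player answers with a satisfying assignment of the clause received. Then $B_{(\omega,a),(\omega',b)}/m$ is the probability that the clauses are $(\omega,\omega')$ and that the answers $(a,b)$ would be accepted.

In the NO case this game has value at most $1-\varepsilon_0/12$. To see this, assign to each variable $\nu$ the value given by the second player on $(\omega',\nu)$ for a random $\omega'\ni\nu$. Every resulting assignment disagrees with the first player on at least $\varepsilon_0m$ clauses. On such a clause, a variable of disagreement is tested with probability at least $1/12$.

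By parallel repetition, the $t$-fold game has value at most $\eta^{12}$, where $\eta=e^{-\kappa t}$ and $0<\kappa\le1/2$ is an absolute constant.

Put $d=(7m)^t$, so that $n=d^4$ and $\eta^{-2}\le d$. The space $(\mathbb C^{7m})^{\otimes t}=\mathbb C^d$ consists of $m^t$ blocks of size $7^t$. From now on $\omega$ indexes these blocks. Let
$$
\mathcal S=\{x\in\operatorname{range}P^{\otimes t}:\ \|x\|^2=m^t\}.
$$
Suppose $y$ has exactly one nonzero entry in each block, of modulus one. Its support defines a strategy for both players in the repeated game. So in the NO case
$$
\|P^{\otimes t}y\|^2\le y^\dagger H^{\otimes t}y\le|y|^TB^{\otimes t}|y|\le m^t\eta^{12}.
$$
Given $x\in\mathcal S$, choose such a $y$ with $\langle y,x\rangle=\sum_\omega\|x_\omega\|_\infty$. Since $\langle y,x\rangle=\langle P^{\otimes t}y,x\rangle$, Cauchy–Schwarz shows that in the NO case
$$
\mathbb E_\omega\|x_\omega\|_\infty\le\eta^6\quad\text{and}\quad\mathbb E_\omega\|x_\omega\|^2=1\qquad\text{for all }x\in\mathcal S. \tag{20}
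$$

**The matrix.** Let $s\in\mathbb R^d$ be obtained by filling one uniformly random block with independent uniform signs and setting the other blocks to zero. Take independent copies $s_1,\dots,s_n$, and define
$$
A_{ij}=m^t\,s_i^TP^{\otimes t}s_j,\qquad\mu=\max_{x\in\mathcal S}\prod_i|s_i^Tx|^2.
$$
For $x\in\mathcal S$ we have $A\succeq zz^\dagger$, where $z_i=s_i^Tx$. The permanent is monotone in the positive semidefinite order [AGOS]. Together with (2), this gives
$$
n!\,\mu\le\operatorname{per}A\le n!\,(n+1)^d\mu. \tag{21}
$$

In the YES case, let $x$ be the indicator vector of the restrictions of a satisfying assignment to the clauses. Then $Lx=0$, so $x^{\otimes t}\in\mathcal S$. Each block of $x^{\otimes t}$ is a coordinate vector, so $\mu\ge1$.

**The NO case.** Let $h(z)=\log(|z|^2+\eta^2)$, which is $\eta^{-1}$-Lipschitz. Fix $x\in\mathcal S$.

Consider a random signed sum $\sum_a\pm w_a$ of complex numbers. Replacing the signs by real standard Gaussians changes the mean of any $1$-Lipschitz function by at most $C(\sum_a|w_a|^3)^{1/3}$. Indeed, Gaussian smoothing at scale $\rho$ changes the function by at most $C\rho$ and bounds its third derivatives by $C\rho^{-2}$. Replacing the summands one at a time then costs at most $C\rho^{-2}\sum_a|w_a|^3$, and we optimize over $\rho$.

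By (20) and Hölder's inequality, this replacement changes $\mathbb Eh(s^Tx)$ by at most
$$
C\eta^{-1}\,\mathbb E_\omega\big[\|x_\omega\|_\infty^{1/3}\|x_\omega\|^{2/3}\big]\le C\eta.
$$

After the replacement, given the block $\omega$, the variable $|s^Tx|^2$ has the law of $\alpha_\omega\xi^2+\alpha'_\omega\xi'^2$. Here $\xi,\xi'$ are independent real standard Gaussians, and $\alpha_\omega,\alpha'_\omega\ge0$ have sum $\|x_\omega\|^2$. The function $(\alpha,\alpha')\mapsto\mathbb E\log(\alpha\xi^2+\alpha'\xi'^2+\eta^2)$ is symmetric and concave. Its average over $\omega$ is therefore at most its value at $(\frac12,\frac12)$, which is
$$
\mathbb E\log(|\zeta|^2+\eta^2)\le-\gamma+\eta\,\mathbb E|\zeta|^{-1}.
$$
Hence $\mathbb Eh(s^Tx)\le-\gamma+C\eta$ for every $x\in\mathcal S$.

Since $|s^Tx|^2\le d$, the variable $h(s^Tx)$ lies in an interval of length $O(\log d)$. Take a net of $\mathcal S$ with mesh $\eta^27^{-t/2}$ and size $\exp(O(d\log d))$. Passing to the net changes $h(s^Tx)$ by at most $\eta$.

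By Hoeffding's inequality, the empirical mean at a given net point exceeds its expectation by more than $\eta$ with probability at most
$$
\exp(-cn\eta^2/\log^2d)\le\exp(-cd^3/\log^2d).
$$
A union bound gives $\log\mu\le-\gamma n+C\eta n$ with probability at least $0.99$. Since $d\log(n+1)\le\eta n$, the proposition follows from (21). $\square$

**Completion of the proof.** Suppose an algorithm has ratio $\exp(\gamma n-\theta(n)n)$. If $\theta(n)>Ce^{-\kappa t}$, comparing its output with $n!$ distinguishes the two cases of Proposition 9 in time $m^{O(t)}$. Recall that $\log n=4t\log(7m)$.

For (a), take $t=\lceil(\log m)^{1/\varepsilon}\rceil$. Then $(\log n)^{1-\varepsilon}=O(t^{1-\varepsilon^2})=o(t)$, so the condition on $\theta$ holds for large $m$. The total running time is quasipolynomial.

For (b), the hypothesis and the PCP theorem give $\delta'>0$ such that the gap problem has no randomized $2^{O(m^{2\delta'})}$-time algorithm. Take $t=\lceil m^{\delta'}\rceil$. For large $m$ we have $\log n/\log\log n\le5t/\delta'$. With $c_\delta=\kappa\delta'/10$,
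$$
\theta(n)=n^{-c_\delta/\log\log n}\ge e^{-\kappa t/2}>Ce^{-\kappa t}.
$$
The gap problem would then be solved in time $m^{O(t)}\le2^{O(m^{2\delta'})}$, a contradiction. $\square$
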